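\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title[Rational curves on Clemens manifolds]{Rational curves on Clemens manifolds: infinite generation without K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Contracting disjoint rigid rational curves on a quintic threefold and smoothing the resulting double points gives a compact complex threefold with trivial canonical bundle and $b_2=0$. Under a position hypothesis, which holds for example when the contracted curves are lines on a general quintic, we show that a general small smoothing contains infinitely many infinitesimally rigid rational curves. Their number grows at least exponentially with the area. For very general data they generate a group of infinite rank modulo analytic equivalence.
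\end{abstract}

\maketitle

\section{Introduction}

This paper concerns compact curves on the non-K\"ahler threefolds introduced by Clemens and Friedman \cite{C1,F1,F2}. One starts with a quintic threefold $X$, contracts some disjoint rational curves, and deforms the resulting nodal space $X_0$ to a manifold $X_t$. These \emph{Clemens manifolds} are the basic examples in Reid's proposal for connecting the moduli spaces of $K$-trivial threefolds \cite{Re}. Their metrics and their Hodge theory have been studied in \cite{FLY,F3}. We ask whether they contain infinitely many curves, and whether their curves generate a group of finite rank modulo deformation.

For a very general quintic both questions were answered by Clemens \cite{C2}: there are infinitely many rigid rational curves, and the rank is infinite. An infinitesimally rigid curve which misses the contracted ones survives on $X_t$, but only in a neighborhood of $t=0$ that depends on the curve. This yields finitely many curves on any one $X_t$. There is no K\"ahler class to bound areas, so the curves cannot be continued by a compactness argument. To our knowledge, no Clemens manifold was previously shown to contain infinitely many curves.

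We prove both parts of Clemens' theorem for $X_t$. The curves that we find are created by the smoothing, and all of them come from a single nodal plane section of $X$.

\subsection{The tool: the obstruction as a one-form}\label{tool}

Let $U$ be a complex threefold with a holomorphic volume form $\Omega$, and let $\{Z_s\}$ be a flat family of compact, locally complete intersection curves in $U$ over a complex manifold. A first-order deformation $\kappa\in H^1(U,T_U)$ has an image $\mathrm{ob}_s(\kappa)$ in $H^1(N_{Z_s/U})$, which vanishes if $Z_s$ follows the deformation. The form $\Omega$ identifies $\bigwedge^2N_{Z_s/U}$ with $\omega_{Z_s}$. A tangent vector $v$ to the parameter space gives a section of $N_{Z_s/U}$, so the relative trace map defines a holomorphic one-form
\begin{equation}\label{tau}
\tau_\kappa(v)=\mathrm{Tr}\big(\mathrm{ob}_s(\kappa)\wedge v\big).
\end{equation}
Where $Z_s$ is smooth, $\tau_\kappa$ is, up to a universal non-zero constant, the integral over the fiber of a $(2,1)$-form representing the contraction of $\kappa$ with $\Omega$. This description of obstructions is taken from Clemens \cite{C3}. We use it to show that a certain plane section does not follow the smoothing.

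\subsection{Abel--Jacobi periods}\label{AJ}

Let $Y$ be a compact complex threefold with $b_2=0$ and a holomorphic three-form $\Omega$. Every compact analytic one-cycle bounds a rational three-chain, and integration gives a homomorphism
\begin{equation}\label{per}
Z_1(Y)\otimes\Q\longrightarrow \C\Big/\int_{H_3(Y,\Q)}\Omega .
\end{equation}
By \emph{analytic equivalence} we mean the relation generated by holomorphic families of compact one-cycles over a disk. The difference of two members of such a family bounds a chain in the image of a complex surface, where $\Omega$ vanishes. So \eqref{per} factors through analytic equivalence.

\subsection{The setting: conifold transitions of a quintic}\label{set}

Let $X\subset\PP^4$ be a smooth quintic. Let $C_1,\dots,C_r$, $r\ge2$, be disjoint smooth rational curves on $X$ with normal bundle $\cO(-1)^{\oplus2}$ and degrees $d_i$. Contract them to the double points of a compact analytic space $X_0$, with smooth locus
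\[
U=X-\textstyle\bigcup C_i,
\]
and let $\mathcal X\to B$ be the Kuranishi family of $X_0$. We use the following known facts. The germ $B$ is smooth, the fiber $X_t$ is smooth for $t$ outside a proper analytic subset, and the volume form of $X$ extends to a holomorphic family $\Omega_t$ of volume forms on the smooth loci of the fibers \cite{F1,Ka,T}. The smooth fibers have $b_2=0$ \cite{C1,F2}. Since the double points have depth three, the Kodaira--Spencer map
\begin{equation}\label{KS}
T_0B\longrightarrow H^1(U,T_U)
\end{equation}
is an isomorphism \cite{Sc,F1}.

Let $\Gr$ be the Grassmannian of planes in $\PP^4$, and let $\Ch_i$ be the Chow form of $C_i$. It has degree $d_i$ and vanishes at the planes which meet $C_i$. We assume that we are given a plane $P$ such that:

\smallskip
i) the curve $Z=P\cap X$ is irreducible and its singularities are six nodes;

ii) $P$ is disjoint from every $C_i$;

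iii) for some $i,j$, the function $\Ch_i^{d_j}/\Ch_j^{d_i}$ on $\Gr$ has non-zero differential at $P$.
\smallskip

A general quintic has planes satisfying i), by a theorem of Vainsencher \cite{V}. Given ii), condition iii) holds whenever two of the $C_i$ are lines.

\subsection{The result}

Suppose that $X$ is general. We show that, for all small $t$ outside a proper analytic subset of $B$, the manifold $X_t$ contains infinitely many immersed rational curves with normal bundle $\cO(-1)^{\oplus2}$. For some $c>0$ and all large $A$, at least $\exp(cA)$ of them have area at most $A$. If $X$ and $t$ are very general, the images of the rational curves under \eqref{per} span an infinite-dimensional $\Q$-vector space. This is Theorem \ref{main}. It applies in particular to the complex structures on connected sums of copies of $S^3\times S^3$ obtained by contracting any set of two or more lines on a general quintic.

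\subsection{Organization of the proof}

The normalization of $Z$ is rigid, so it deforms to $X_t$. The two branches at a node $e$ then miss each other by some amount $\theta_e(t)$. We string copies of the normalization into a chain and join consecutive copies by necks $xy=z_j$. To first order the sizes of the necks satisfy a tridiagonal system $Qz=-\theta$. Chains around a nodal curve are familiar from the multiple-cover computations of Bryan, Katz and Leung \cite{BKL}. The difficulty here is to treat infinitely many chains at the same value of $t$.

In Section 2 we compute the entries of $Q$. For a chain which always uses the same node, $Q$ is a second difference operator, and its inverse is unbounded as the length grows. In Section 3 we show that an occasional passage through a second node makes the inverse uniformly bounded. Section 4 solves the nonlinear problem. There we match boundary values, in the manner of \cite{RRS}, and apply the implicit function theorem in the supremum norm, as in the anti-integrable limit of dynamics \cite{AA}. Section 5 uses \eqref{tau} to prove that $\theta\neq0$, and Section 6 computes the periods.

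\section{Six-nodal plane sections}

\subsection{The normal bundle}

Write $P=\{x_3=x_4=0\}$, and write the equation of $X$ as
\[
F\equiv F_0+x_3F_3+x_4F_4 \mod (x_3,x_4)^2,
\]
where $F_0,F_3,F_4$ are forms in $x_0,x_1,x_2$. Take $\Omega$ to be the Poincar\'e residue of $1/F$. Let $\nu:\Gamma\to Z$ be the normalization, so that $\Gamma\cong\PP^1$.

At each node $e$, dehomogenize by a linear form in $x_0,x_1,x_2$. Since $X$ is smooth at $e$, the vector $\gamma_e=(F_3(e),F_4(e))$ is non-zero. Choose local coordinates $\xi_1,\xi_2$ on $P$ with $F_0=\xi_1\xi_2$, and regard them as functions on $X$ by projection. For $\gamma'_e$ independent of $\gamma_e$, the function $\xi_3=\gamma_e'\cdot(x_3,x_4)$ completes them to a chart
\[
\chi_e=(\xi_1,\xi_2,\xi_3)
\]
on $X$. We scale $\gamma'_e$ so that $\Omega=d\xi_1\wedge d\xi_2\wedge d\xi_3$ at $e$. Let $e^+,e^-\in\Gamma$ be the points over $e$ on the $\xi_1$-axis and the $\xi_2$-axis respectively, and put $\epsilon(e^\pm)=\pm1$. To \emph{reverse} $e$ is to replace $\chi_e$ by $(\xi_2,\xi_1,-\xi_3)$. The letters $h,h'$ will run over the twelve points $e^\pm$.

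We have $N_{Z/X}=N_{P/\PP^4}|_Z=\cO_Z(1)^{\oplus2}$. On the twelve-dimensional space
\[
V=H^0\big(\Gamma,\nu^*\cO(1)^{\oplus2}\big)
\]
define, for $h$ over $e$, the linear forms
\[
z_h(s)=-\gamma_e\cdot s(h),\qquad w_h(s)=\gamma'_e\cdot s(h).
\]
These are the values of the normal vector $s(h)$ on the local equations $\xi_1\xi_2$ and $\xi_3$ of $Z$ in $X$.

\begin{lemma}\label{normal}
The bundle $N_\nu=\nu^*T_X/T_\Gamma$ is isomorphic to $\cO(-1)^{\oplus2}$ if and only if the $z_h$ form a basis of $V^\vee$.
\end{lemma}

\begin{proof}
The natural map $N_\nu\to\nu^*\cO(1)^{\oplus2}$ is an isomorphism away from the twelve points, and its image is killed by every $z_h$. The two bundles have degrees $-2$ and $10$. So $N_\nu$ is exactly the subsheaf defined by the twelve conditions, and $H^0(N_\nu)=\bigcap\ker z_h$.
\end{proof}

We call $Z$ \emph{balanced} in this case. We then let $s_h$ be the basis of $V$ dual to the $z_h$, and put
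\[
S(h,h')=w_h(s_{h'}).
\]

\begin{lemma}\label{recip}
If $Z$ is balanced, then
\begin{align*}
\epsilon(h)S(h,h')&=\epsilon(h')S(h',h),\\
S(e^+,e^+)-S(e^-,e^-)&=-2S(e^+,e^-).
\end{align*}
\end{lemma}

\begin{proof}
For $s,s'\in V$, the product $s\wedge s'$ is a section of $\nu^*\omega_Z$, that is, a differential with at most simple poles at the points $h$. By the normalization of $\Omega$, its residue at $h$ is, up to one overall sign,
\[
\epsilon(h)\big(z_h(s)w_h(s')-w_h(s)z_h(s')\big).
\]
The residue theorem for $s_h\wedge s_{h'}$ gives the first identity.

Pairs of linear forms on $P$ give a six-dimensional subspace of $V$ on which $z_{e^+}=z_{e^-}$ and $w_{e^+}=w_{e^-}$ for every $e$. The six equations $z_{e^+}=z_{e^-}$ are independent, so they define this subspace. It therefore contains $s_{e^+}+s_{e^-}$, and
\[
S(e^+,e^+)+S(e^+,e^-)=S(e^-,e^+)+S(e^-,e^-).
\]
Now use $S(e^-,e^+)=-S(e^+,e^-)$.
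\end{proof}

\subsection{Nondegeneracy}

For an ordered pair $(e,f)$ of distinct nodes of a balanced section, put
\begin{gather*}
a=S(e^+,e^-),\quad b=S(f^+,f^-),\quad \alpha=S(f^+,e^-),\quad \beta=S(e^+,f^-),\\
\delta=\alpha^2+\beta^2-2ab.
\end{gather*}
Changing our choices at a node, without reversing it, replaces $(z,w)$ by $(cz,c^{-1}w+c'z)$ at both branches. This affects neither the ratio $\alpha/\beta$ nor the condition
\begin{equation}\label{nondeg}
a\alpha\beta\delta\ne0.
\end{equation}
We call $Z$ \emph{nondegenerate} if it is balanced and every pair $(e,f)$ satisfies \eqref{nondeg}, possibly after reversing $f$.

\begin{proposition}\label{general}
On a general quintic, every irreducible six-nodal plane section is nondegenerate. If the coefficients of $F$ are algebraically independent over $\Q$, then the same holds, and moreover $\alpha/\beta$ is transcendental.
\end{proposition}

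\begin{proof}
Fix $P$ and $F_0$. By B\'ezout's theorem no three nodes are collinear. So the nodes impose independent conditions on quartics, and $\gamma=(\gamma_e)$ can be prescribed arbitrarily by the choice of $F_3,F_4$. Our conditions are Zariski-open conditions on $\gamma$. We show that they can be satisfied.

For nodes $i\neq j$, let $\Lambda_{ij}$ be the equation of the line joining them. The divisor of $\nu^*\Lambda_{ij}$ is
\[
i^++i^-+j^++j^-+v_{ij}
\]
for some $v_{ij}\in\Gamma$, which does not lie over a third node. For distinct $i,j,k$ we have
\begin{equation}\label{distinct}
v_{ij}\ne v_{ik}.
\end{equation}
Indeed a common value would lie over $i$, and the corresponding branch would be tangent to both lines.

First number the nodes other than $e,f$ by $1,2,3,4$, and take
\[
\gamma_e=\gamma_1=\gamma_2=(1,0),\qquad \gamma_f=\gamma_3=\gamma_4=(0,1).
\]
The $z_h$ evaluate each component of $s$ at six distinct points, so $Z$ is balanced. Let $x$ be a coordinate on $\Gamma$ with its pole at $v_{12}$, and let $p,q,p',q'$ be its values at $e^+,e^-,f^+,f^-$. Up to a common non-zero factor,
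\[
s_{e^+}=\big((x-q)\Lambda_{12},\,0\big),\qquad s_{e^-}=\big((p-x)\Lambda_{12},\,0\big).
\]
Hence $a=0$. Using $\beta=-S(f^-,e^+)$, we also get
\[
\alpha=c(p-p'),\qquad\beta=c(q-q')
\]
with $c\ne0$. Thus $\alpha\beta\ne0$, and $\delta=c^2\big((p-p')^2+(q-q')^2\big)$. Reversing $f$ interchanges $p'$ and $q'$, and
\[
(p-p')^2+(q-q')^2-(p-q')^2-(q-p')^2=-2(p-q)(p'-q')\ne0 .
\]
So $\delta\ne0$ for at least one labeling of $f$.

As a function of the position of the pole of $x$, the ratio $(p-p')/(q-q')$ is rational of degree two. By \eqref{distinct}, it cannot take the same value at $v_{12}$, $v_{13}$ and $v_{23}$. Renumbering the nodes, we see that $\alpha/\beta$ is a non-constant function of $\gamma$, for either labeling of $f$.

Next we show that $a$ is not identically zero. If $Z$ is balanced and $a=0$, then $s_{e^-}$ vanishes at $e^+$ and is killed by the ten $z_h$ with $h$ not over $e$. It suffices to find one $\gamma$ for which these twelve linear conditions on $s\in V$ force $s=0$. Number the nodes other than $e$ by $1,\dots,5$. By \eqref{distinct} we may assume that $v_{12}\ne v_{34}$. Take
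\[
\gamma_1=\gamma_2=(1,0),\qquad\gamma_3=\gamma_4=(0,1),\qquad\gamma_5=(1,1).
\]
Then $s=(g_1\Lambda_{12},g_2\Lambda_{34})$, where the rational functions $g_1,g_2$ vanish at $e^+$ and have at most a simple pole at $v_{12},v_{34}$ respectively. The function
\[
\Lambda_{12}(5)\,g_1+\Lambda_{34}(5)\,g_2
\]
has at most two poles and vanishes at $e^+,5^+,5^-$. So it is zero. Since $v_{12}\ne v_{34}$, both $g_1$ and $g_2$ are constant, hence zero.

Finally, the pairs $(P,F_0)$ form a family of dimension $6+15$, and $F$ has $105$ further coefficients. By what we have shown, the degenerate pairs $(P,F)$ form a constructible set of dimension less than $126$, defined over $\Q$. It does not dominate the $126$-dimensional space of quintic forms. If the coefficients of $F$ are algebraically independent, then the $105$ further coefficients are algebraically independent over a field of definition of $(P,F_0)$ of transcendence degree $21$. The non-constant function $\alpha/\beta$ then takes a transcendental value.
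\end{proof}

From now on $Z$ is nondegenerate.

\section{The linear problem for a chain}

\subsection{The matrix of a word}

A \emph{word} is a finite sequence $E=(e_1,\dots,e_L)$ of nodes. It defines a chain $\Gamma_0\cup\dots\cup\Gamma_L$ of copies of $\Gamma$, in which $e_j^+\in\Gamma_{j-1}$ is identified with $e_j^-\in\Gamma_j$. The chain maps to $Z$ by $\nu$. Define $Q_E:\C^L\to\C^L$ by
\begin{equation}\label{Q}
\begin{split}
(Q_Ez)_j={}&S(e_j^+,e_{j-1}^-)z_{j-1}+\big(S(e_j^+,e_j^+)-S(e_j^-,e_j^-)\big)z_j\\
&-S(e_j^-,e_{j+1}^+)z_{j+1},
\end{split}
\end{equation}
where the terms in $z_0$ and $z_{L+1}$ are omitted. By Lemma \ref{recip} this matrix is symmetric. Given a number $\theta_e$ for each node, we write $\theta_E=(\theta_{e_1},\dots,\theta_{e_L})$. All finite products of normed spaces carry the supremum norm.

Fix a pair $(e,f)$ satisfying \eqref{nondeg}. We consider the words
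\begin{equation}\label{words}
E=e^{\ell_1}\,f\,e^{\ell_2}\,f\cdots f\,e^{\ell_m},\qquad K\le\ell_i\le3K,
\end{equation}
where $K$ is a large integer and $m$ is arbitrary. The diagonal entries of $Q_E$ are $-2a$ at a letter $e$ and $-2b$ at a letter $f$. The off-diagonal entries at consecutive letters $ee$, $ef$, $fe$ are $a$, $\alpha$, $\beta$.

\subsection{Uniform invertibility}

\begin{proposition}\label{linear}
There is a number $\rho\in(1,2)$ such that the following hold for every sufficiently large $K$.

\textup{(1)} The matrices $Q_E$ of the words \eqref{words} are invertible, and $\|Q_E^{-1}\|$ is bounded independently of $m$ and the $\ell_i$.

\textup{(2)} Put $\rho_i=1$ for $i$ odd and $\rho_i=\rho$ for $i$ even. If
\begin{equation}\label{lengths}
\rho_iK\le\ell_i\le\rho_iK+2\quad\text{for all }i,
\end{equation}
and if $|\theta_f|\le|\theta_e|$, then every entry of $Q_E^{-1}\theta_E$ has absolute value at least $|\theta_e|$.
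\end{proposition}

\begin{proof}
Consider the system $Q_Ez=-\theta_E$. Let $y_1,\dots,y_{m-1}$ be the entries of $z$ at the letters $f$, and set $y_0=y_m=0$. Let $z_{i,k}$, $1\le k\le\ell_i$, be the entries in the $i$-th run of letters $e$, and put $n_i=\ell_i+1$. On this run the system says that the second difference of $az_{i,k}$ is $-\theta_e$, with boundary values $\beta y_{i-1}$ at $k=0$ and $\alpha y_i$ at $k=n_i$. Therefore
\begin{equation}\label{run}
az_{i,k}=\theta_e\frac{k(n_i-k)}2+\beta y_{i-1}\frac{n_i-k}{n_i}+\alpha y_i\frac k{n_i}.
\end{equation}
Substitute this in the equations at the letters $f$ and multiply by $a$. We obtain
\begin{equation}\label{junction}
\begin{split}
\frac{\alpha\beta}{n_i}y_{i-1}+\Big(\delta-\frac{\alpha^2}{n_i}-\frac{\beta^2}{n_{i+1}}\Big)y_i
&+\frac{\alpha\beta}{n_{i+1}}y_{i+1}\\
&=-\theta_e\frac{\alpha\ell_i+\beta\ell_{i+1}}2-a\theta_f .
\end{split}
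\end{equation}
The operator on the left differs from multiplication by $\delta$ by $O(1/K)$. For large $K$ its inverse has norm at most $2/|\delta|$. The same elimination applies to an arbitrary right-hand side and leads to the same operator. Each run has length at most $3K$, so this proves (1).

For (2) we may assume that $\theta_e=1$. Since $\alpha\beta\ne0$, we can choose $\rho\in(1,2)$ so that none of the four numbers
\begin{equation}\label{four}
\beta(\alpha\rho^{\pm1}+\beta)/\delta,\qquad\alpha(\alpha+\beta\rho^{\pm1})/\delta
\end{equation}
is an integer. In the rest of the proof, constants are independent of $K$, $E$ and $\theta_f$. By \eqref{junction},
\[
y_i=-\frac K{2\delta}(\alpha\rho_i+\beta\rho_{i+1})+O(1),\qquad 0<i<m.
\]
The leading coefficient is non-zero because the numbers \eqref{four} are non-zero.

The last two terms of \eqref{run} are $O(K)$, and the first is at least $\frac K4\min(k,n_i-k)$. So there is a constant $k_0$ such that $|az_{i,k}|\ge K$ whenever $k\ge k_0$ and $n_i-k\ge k_0$. For $1\le k<k_0$ we have
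\begin{align*}
\frac{2az_{i,k}}{\rho_iK}&=k-\frac\beta\delta\Big(\alpha\frac{\rho_{i-1}}{\rho_i}+\beta\Big)+O(1/K),\\
\frac{2az_{i,n_i-k}}{\rho_iK}&=k-\frac\alpha\delta\Big(\alpha+\beta\frac{\rho_{i+1}}{\rho_i}\Big)+O(1/K).
\end{align*}
The subtracted term is absent from the first line if $i=1$, and from the second if $i=m$. By the choice of $\rho$, both expressions are bounded away from zero. Thus every entry of $z$ has absolute value at least a fixed positive multiple of $K$.
\end{proof}

\section{Gluing with uniform estimates}

\subsection{One component}

The map $\mathcal X\to B$ is smooth near $Z$. Extend the functions $\chi_e$ to $\mathcal X$, so that they give charts on the nearby fibers. Use $x=\xi_1\circ\nu$ as a coordinate at $e^+$ and $y=\xi_2\circ\nu$ as a coordinate at $e^-$. Let $D_h\subset\Gamma$ be the closed disk of a fixed small radius $\varrho$ about $h$. We may assume that each chart is a polydisk of radius $2\varrho$. Let $\Sigma$ be the complement in $\Gamma$ of the interiors of the twelve disks.

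By Siu's theorem \cite{Si}, $\nu(\Sigma)$ has a Stein neighborhood in $\mathcal X$. Holomorphic vector bundles on an open Riemann surface are trivial, and $\Sigma$ is planar. Hence there is a single holomorphic map $\psi$ from a neighborhood of $\nu(\Sigma)$ to $\C^3$ which is a chart on each fiber.

Write $\mathcal C$ for the Banach algebra of functions of H\"older class $C^{1,1/2}$, and $\mathcal A$ for those which are holomorphic in the interior of their domain. A map $u:\Sigma\to X_t$ near $\nu$ is identified with $\psi\circ u\in\mathcal A(\Sigma)^3$. Given such a map and functions $G_h\in\mathcal A(D_h)^3$, define the \emph{jumps}
\begin{equation}\label{jump}
\varphi_h=(\chi_e\circ u-G_h)|_{\partial D_h}\in\mathcal C(\partial D_h)^3,\qquad h=e^\pm .
\end{equation}
The map $\nu$ itself corresponds to $G_{e^+}=(x,0,0)$, $G_{e^-}=(0,y,0)$ and $\varphi=0$.

\begin{lemma}\label{vertex}
There is a holomorphic $\C^3$-valued function $g$ of $u$, vanishing at $\nu$, such that
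\[
(t,u,G)\longmapsto(t,g,\varphi)
\]
is biholomorphic near $\nu$. Regard $G$ as a function of $(t,g,\varphi)$. At the origin, the derivative of the third component of $G_h(0)$ in the direction
\[
\varphi_{e^+}=(0,\zeta_{e^+}/x,0),\qquad\varphi_{e^-}=(\zeta_{e^-}/y,0,0)\qquad(\text{all }e)
\]
is $\sum_{h'}S(h,h')\zeta_{h'}$.
\end{lemma}

\begin{proof}
The derivative of \eqref{jump} in $(u,G)$ is the \v Cech differential of $\nu^*T_X$ for the decomposition $\Gamma=\Sigma\cup\bigcup D_h$. Cauchy integrals are bounded on H\"older spaces, so its kernel and cokernel are $H^0(\nu^*T_X)$ and $H^1(\nu^*T_X)$. By Lemma \ref{normal} these have dimensions $3$ and $0$. Take for $g$ an affine function whose derivative is an isomorphism on the kernel, and apply the inverse function theorem.

In the given direction, the derivative $\dot u$ extends to a meromorphic section of $\nu^*T_X$, equal to $\dot G_h+\varphi_h$ on $D_h$. Let $s$ be its image in $\nu^*\cO(1)^{\oplus2}$. Along the branch $e^+$ the tangent space of $X$ is given by
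\[
x\,d\xi_2+F_3\,dx_3+F_4\,dx_4=0 .
\]
So $(F_3,F_4)\cdot s=-\zeta_{e^+}+O(x)$, while $\gamma'_e\cdot s$ is the third component of $\dot G_{e^+}$. The same holds at $e^-$. Thus $s$ is holomorphic, $z_h(s)=\zeta_h$, and $w_h(s)$ is the third component of $\dot G_h(0)$.
\end{proof}

Setting $g=0$ and $\varphi=0$ gives a family of maps $\nu_t:\Gamma\to X_t$. Let $G^t_h$ be their expressions on the disks. By the implicit function theorem there are unique holomorphic functions $p_e,q_e,\theta_e$ on $B$, vanishing at $0$, such that
\begin{equation}\label{theta}
G^t_{e^+}\big(p_e(t)\big)-G^t_{e^-}\big(q_e(t)\big)=\big(0,0,\theta_e(t)\big).
\end{equation}
Reversing a node does not change $\theta_e$.

\subsection{The necks}

Let $E=(e_1,\dots,e_L)$ be a word. On each $\Gamma_i$ take data $(u,G)$ as in Lemma \ref{vertex}, with the same $t$, and with $\varphi_h=0$ at every point $h$ which the chain does not use. To the letter $e_j$ attach three small complex numbers $(p,q,z)=(p_j,q_j,z_j)$. Write $G,\varphi$ for the data at $e_j^+\in\Gamma_{j-1}$, and $G',\varphi'$ for those at $e_j^-\in\Gamma_j$. We impose the equations
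\begin{equation}\label{neck}
\begin{aligned}
\varphi(x)&=G'\Big(q+\frac z{x-p}\Big)-G'(q),&&|x|=\varrho,\\
\varphi'(y)&=G\Big(p+\frac z{y-q}\Big)-G(p),&&|y|=\varrho,\\
G(p)&=G'(q).
\end{aligned}
\end{equation}
Given a solution, replace the two disks by the neck
\[
\big\{(x,y):\ (x-p)(y-q)=z,\ |x|\le\varrho,\ |y|\le\varrho\big\},
\]
and map the neck to $X_t$ by
\begin{equation}\label{neckmap}
\chi_{e_j}^{-1}\big(G(x)+G'(y)-G(p)\big).
\end{equation}
By \eqref{jump} and \eqref{neck}, the maps on adjacent pieces agree on their common boundary circles. They define a holomorphic map $u_E$ from a connected nodal curve of genus zero to $X_t$. The source is $\PP^1$ exactly when all $z_j$ are non-zero.

\begin{proposition}\label{glue}
Let $\mathcal E$ be a set of words for which the $Q_E$ have uniformly bounded inverses. There are a ball $B'\subset B$ about $0$ and a constant $M$, both independent of $E\in\mathcal E$, with the following property. For $t\in B'$ the equations \eqref{neck} have a solution with $g=0$ on every component. It depends holomorphically on $t$, has norm at most $M|t|$, and satisfies
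\begin{equation}\label{estimate}
\big\|z+Q_E^{-1}\theta_E(t)\big\|\le M\,|t|\,\|\theta_E(t)\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta$ be the collection of all the unknowns $\varphi,\varphi',p,q,z$, and write \eqref{neck} as $\Psi_t(\zeta)=0$ by subtracting the right sides from the left. Each component of $\Psi$ involves only $t$, one neck and its two adjacent components, and it is one of finitely many holomorphic maps. So $\Psi$ is holomorphic and bounded on a ball, with radius and bound independent of $E$. Put $\mathcal D=D\Psi_0(0)$. The Cauchy estimates give
\[
\|D\Psi_t(\zeta)-\mathcal D\|=O\big(|t|+\|\zeta\|\big),
\]
uniformly in $E$.

The three components of $\mathcal D$ at the letter $e_j$ are
\[
\varphi-(0,z/x,0),\qquad\varphi'-(z/y,0,0),\qquad(p,-q,0)+\dot G(0)-\dot G'(0).
\]
Use the first two to eliminate $\varphi$ and $\varphi'$. By Lemma \ref{vertex} and \eqref{Q}, the last coordinate of the third then becomes $(Q_Ez)_j$. Its other two coordinates determine $p$ and $q$. Hence $\mathcal D^{-1}$ exists and is uniformly bounded, say by $M_1$.

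Let $\zeta_t$ be the point with zero jumps, $z=0$, and $(p_j,q_j)=(p_{e_j}(t),q_{e_j}(t))$. By \eqref{theta}, the only possibly non-zero coordinates of $\Theta=\Psi_t(\zeta_t)$ are the $\theta_{e_j}(t)$. On the ball $\|\eta\|\le2M_1\|\Theta\|$, the map
\[
\eta\longmapsto\eta-\mathcal D^{-1}\Psi_t(\zeta_t+\eta)
\]
has Lipschitz constant $O(|t|)$. For small $t$ it is a contraction of that ball, and its fixed point is $-\mathcal D^{-1}\Theta+O(|t|\,\|\Theta\|)$. The iterates of $0$ are holomorphic in $t$ and converge uniformly. The $z$-component of $\mathcal D^{-1}\Theta$ is $Q_E^{-1}\theta_E(t)$, which gives \eqref{estimate}.
\end{proof}

\subsection{Geometry of the solutions}

\begin{lemma}\label{geom}
After shrinking $B'$, independently of $E\in\mathcal E$, the following hold whenever all $z_j$ are non-zero.

\textup{(1)} The map $u_E:\PP^1\to X_t$ is an immersion, birational onto its image, and its area is $O(L)$.

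\textup{(2)} Its normal bundle is $\cO(-1)^{\oplus2}$.

\textup{(3)} Its image determines $E$.
\end{lemma}

\begin{proof}
(1) Away from the necks, $u_E$ is $C^1$-close to $\nu$. On a neck, \eqref{neckmap} is the restriction of a map of the bidisk which is $C^1$-close to $(x,y,0)$. So $u_E$ is an immersion. The induced map to the normalization of its image is then an unramified covering of $\PP^1$, hence an isomorphism. Both projections of a neck are injective, so necks have bounded area. The other pieces clearly have bounded area.

(2) Fix $t$, and let the $L+1$ parameters $g\in\C^3$ vary. Since $D\Psi_t$ is invertible at our solution, the equations \eqref{neck} cut out, transversally, a manifold $\mathcal S$ of dimension $3(L+1)$ near it.

By Cauchy's formula, a holomorphic $\C^3$-valued function on a neck is uniquely of the form $G(x)+G'(y)-G(p)$ with $G(p)=G'(q)$. So every nearby holomorphic map from one of the glued curves gives a point of $\mathcal S$. Likewise every section of $u_E^*T_{X_t}$ gives a tangent vector to $\mathcal S$ along which all $p_j,q_j,z_j$ are constant.

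As the $p_j,q_j,z_j$ vary, the glued curves form a holomorphic family of smooth rational curves, which is locally trivial. Composing $u_E$ with a trivialization gives a local section of the projection $\mathcal S\to\C^{3L}$. The projection is thus a submersion, and $h^0(u_E^*T_{X_t})\le3$. Since $H^1(T_{\PP^1})=0$, the normal bundle has no sections. It has degree $-2$, so it is $\cO(-1)^{\oplus2}$.

(3) Compose $u_E$ with a continuous retraction onto $Z$ of a neighborhood of $Z$ in $\mathcal X$. The result is uniformly close, and so homotopic, to the map which collapses a circle in each neck and then maps the chain to $Z$. The universal cover of $Z$ is a tree of copies of $\Gamma$, whose dual graph is the Cayley graph of the free group on the six nodes. A lift of our map has as homology class the sum of the copies along a translate of the path
\[
1,\ e_1,\ e_1e_2,\ \dots,\ e_1\cdots e_L.
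\]
By (1), the image of $u_E$ determines this class up to translation. The edges of the graph are labeled and oriented, so the class determines $E$.
\end{proof}

\section{The smoothing separates the branches}

A smooth quintic contains no plane. So the plane sections of $X$ form a flat family over $\Gr$, and \eqref{tau} defines a holomorphic one-form $\tau_\kappa$ on the set of planes which miss the $C_i$.

\begin{lemma}\label{chow}
If $\sum\lambda_id_i=0$, there is a class $\kappa\in H^1(U,T_U)$ with
\[
\tau_\kappa=\sum\lambda_i\,d\log\Ch_i .
\]
\end{lemma}

\begin{proof}
The current $\sum\lambda_i[C_i]$ on $X$ is cohomologous to zero. By Hodge theory it equals $\bar\partial\eta$ for a $(2,1)$-current $\eta$ which is smooth on $U$. Through $\Omega^2_U\cong T_U$, it defines a class $\kappa$.

Let $I\subset\Gr\times X$ be the incidence variety, with projections $\pi_1$ and $\pi_2$. Then $\pi_2$ is a submersion and $\pi_1$ is proper, so $\pi_{1*}\pi_2^*\eta$ is a $(1,0)$-current on $\Gr$. A general plane meeting $C_i$ meets it once. Hence $\pi_1$ maps $\pi_2^{-1}(C_i)$ birationally onto the divisor of $\Ch_i$, and
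\[
\bar\partial\,\pi_{1*}\pi_2^*\eta=\sum\lambda_i[\operatorname{div}\Ch_i].
\]
By the Poincar\'e--Lelong formula and the vanishing of $H^0(\Omega^1_{\Gr})$, the current $\pi_{1*}\pi_2^*\eta$ is a non-zero constant multiple of $\sum\lambda_i\,d\log\Ch_i$. By \S\ref{tool}, the same is true of $\tau_\kappa$ at the planes with smooth section, and so at all planes missing the $C_i$ by continuity. Now rescale $\kappa$.
\end{proof}

\begin{corollary}\label{separate}
For at least one node $e$, the function $\theta_e$ has non-zero differential at $0\in B$.
\end{corollary}

\begin{proof}
Over the possibly non-reduced subspace of $B$ defined by the six $\theta_e$, the images of the $\nu_t$ form a flat deformation of $Z$. Indeed, near a node this deformation is the curve $(x-p_e)(y-q_e)=0$, embedded by \eqref{neckmap}. If all the $d\theta_e(0)$ were zero, $Z$ would follow every first-order deformation. By \eqref{KS}, $\tau_\kappa$ would then vanish at $P$ for all $\kappa\in H^1(U,T_U)$. This contradicts Lemma \ref{chow} and assumption iii).
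\end{proof}

\section{The periods}

Curves on a $K$-trivial threefold are the critical points of a potential whose values are their Abel--Jacobi periods; see \cite{C4}. We need only the leading term of the critical value, which we compute directly.

\begin{lemma}\label{period}
In the situation of Proposition \ref{glue}, after shrinking $B'$ independently of $E$, there is a holomorphic function $\Phi_E$ on $B'$ whose value at $t$ is the integral of $\Omega_t$ over a chain with boundary $[u_E]-(L+1)[\nu_t]$. For each $E$,
\[
\Phi_E(t)=\pm\pi i\;\theta_E(t)^{T}Q_E^{-1}\theta_E(t)+O(|t|^3).
\]
\end{lemma}

\begin{proof}
We build the chain from three kinds of pieces.

On each copy of $\Sigma$, take the straight-line homotopy from $\nu_t$ to $u_E$ in the chart $\psi$. On each unused disk, take the one in the chart $\chi_e$. These homotopies extend holomorphically to complex values of the parameter. So $\Omega_t$ pulls back to zero on them.

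Over each boundary circle there are now two cylinders, the straight-line homotopies in $\psi$ and in $\chi_e$. They have width $O(|t|)$ and differ by $O(|t|^2)$. Joining them by straight lines in $\chi_e$ contributes $O(|t|^3)$.

At each letter there remains a two-cycle in the polydisk $\chi_{e_j}$. It consists of the neck, two disks of $\nu_t$, and two cylinders. Fill it inside the polydisk. Write $\Omega_t=k_t\,d\xi_1\wedge d\xi_2\wedge d\xi_3$, so that $k_0(0)=1$ and
\[
\Omega_t=d\varpi,\qquad\varpi=\Big(\int_0^{\xi_3}k_t\,d\xi_3\Big)\,d\xi_1\wedge d\xi_2 .
\]
The form $\varpi$ vanishes on holomorphic curves. By Stokes' theorem, the contribution of the letter is the integral of $\varpi$ over the two cylinders. All the integrals so obtained are holomorphic in $t$.

On the cylinder at $e_j^+$, with parameter $\sigma\in[0,1]$, we have $\varphi=(0,z_j/x,0)+O(|t|^2)$. With a subscript $3$ for third components, this gives
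\begin{align*}
\xi_3&=(1-\sigma)G^t_{e_j^+,3}(x)+\sigma G_3(x)+O(|t|^2),\\
d\xi_1\wedge d\xi_2&=\big(z_j/x+c(x)+O(|t|^2)\big)\,dx\wedge d\sigma ,
\end{align*}
where $c$, $G_3$ and $G^t_{e_j^+,3}$ are holomorphic on the disk and of size $O(|t|)$. By the residue theorem, the integral of $\varpi$ is
\[
\pm\pi i\,z_j\big(G^t_{e_j^+,3}(0)+G_3(0)\big)+O(|t|^3),
\]
with a sign fixed by the orientation convention. At $e_j^-$ the roles of $\xi_1$ and $\xi_2$ are exchanged, and we get the corresponding expression with the opposite sign. By \eqref{theta} and the last equation of \eqref{neck},
\[
G^t_{e_j^+,3}(0)-G^t_{e_j^-,3}(0)=\theta_{e_j}+O(|t|^2),\qquad G_3(0)-G'_3(0)=O(|t|^2).
\]
So the letter contributes $\pm\pi i\,z_j\theta_{e_j}+O(|t|^3)$. Sum over $j$ and use \eqref{estimate}.
\end{proof}

\begin{lemma}\label{rank}
Suppose that $(e,f)$ satisfies \eqref{nondeg} and that $\alpha/\beta$ is transcendental. Let $\vartheta_e\ne0$ and $\vartheta_f$ be complex numbers. Let $E_m$ be the word \eqref{words} with $m$ runs, all of length $K$. For every sufficiently large $K$, the numbers
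\[
N_m=\vartheta_{E_m}^{T}Q_{E_m}^{-1}\vartheta_{E_m},\qquad m\ge1,
\]
span an infinite-dimensional vector space over $\Q$.
\end{lemma}

\begin{proof}
Put
\[
D=\delta-\frac{\alpha^2+\beta^2}{K+1},\qquad D'=\frac{\alpha\beta}{K+1},\qquad c=\frac{(\alpha+\beta)K}2\vartheta_e+a\vartheta_f .
\]
Since $\alpha+\beta\ne0$, we have $c\ne0$ for large $K$. Also
\[
\frac D{D'}=(K+1)\frac\delta{\alpha\beta}-\frac\alpha\beta-\frac\beta\alpha
\]
is algebraic for at most one $K$, for otherwise $\alpha/\beta$ would be algebraic. So for large $K$ a root $\mu$ of $D'\mu^2+D\mu+D'=0$ is transcendental.

Let $z=-Q_{E_m}^{-1}\vartheta_{E_m}$. Equation \eqref{junction} reads $D'y_{i-1}+Dy_i+D'y_{i+1}=-c$, with $y_0=y_m=0$. Its solution is
\[
y_i=-\frac c{D+2D'}\Big(1-\frac{\mu^i+\mu^{m-i}}{1+\mu^m}\Big).
\]
Summing \eqref{run} shows that $N_m=-\vartheta_{E_m}^Tz$ differs from $-(c/a)\sum y_i$ by a constant multiple of $m$. Hence
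\[
N_m=A_1m+A_2\,\frac{1-\mu^m}{1+\mu^m},\qquad A_2=-\frac{c^2(1+\mu)}{a(D+2D')(1-\mu)}\ne0,
\]
with $A_1$ independent of $m$. As $m$ runs over the powers of $2$, the rational functions $(1-T^m)/(1+T^m)$ have disjoint non-empty sets of poles. Their values at $\mu$ are therefore linearly independent over $\Q$.
\end{proof}

\section{The main theorem}

We can now assemble the pieces. Areas on $X_t$ are measured with any hermitian metric.

\begin{theorem}\label{main}
Let $X$ be a general quintic threefold, in the sense of Proposition \ref{general}. Let $C_1,\dots,C_r$ and $P$ be as in \S\ref{set}.

\textup{(1)} There are a neighborhood $B'$ of $0\in B$ and a proper analytic subset $B_1\subset B'$ with the following property. For every $t\in B'-B_1$, the fiber $X_t$ is smooth and contains infinitely many irreducible rational curves whose normalizations are immersed with normal bundle $\cO(-1)^{\oplus2}$. For some $c>0$ and all large $A$, at least $\exp(cA)$ of them have area at most $A$.

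\textup{(2)} Suppose that the coefficients of $X$ are algebraically independent over $\Q$. Then, for $t$ near $0$ and outside a countable union of proper analytic subsets, the images under \eqref{per} of the rational curves on $X_t$ span an infinite-dimensional $\Q$-vector space. In particular, the group of one-cycles on $X_t$ modulo analytic equivalence has infinite rank.
\end{theorem}

\begin{proof}
(1) For each node $e$, choose a node $f\ne e$ and label its branches so that \eqref{nondeg} holds. Choose $\rho$ and $K$ as in Proposition \ref{linear}, and let $\mathcal E_e$ be the set of words \eqref{words} satisfying \eqref{lengths}. Apply Proposition \ref{glue} and Lemma \ref{geom} to these six sets. Take a ball $B'$ which works for all six, and on which $M|t|<1$ for each of the six constants $M$.

Let $B_1$ be the union of the locus of singular fibers and the common zero set of the $\theta_e$. It is a proper analytic subset by Corollary \ref{separate}. Given $t\in B'-B_1$, choose $e$ so that $|\theta_e(t)|$ is maximal. For $E\in\mathcal E_e$, Proposition \ref{linear}(2) and \eqref{estimate} give
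\[
|z_j|\ge\big(1-M|t|\big)\,|\theta_e(t)|>0
\]
for all $j$. By Lemma \ref{geom}, the maps $u_E$ with $E\in\mathcal E_e$ have distinct images and the required normal bundle. There are at least $2^m$ such words with $m$ runs, and the corresponding curves have area $O(m)$.

(2) By Corollary \ref{separate}, choose a node $e$ and a vector $\kappa\in T_0B$ with $\vartheta_e=d\theta_e(\kappa)\ne0$. Choose $f$ as before, and put $\vartheta_f=d\theta_f(\kappa)$. The ratio $\alpha/\beta$ is transcendental by Proposition \ref{general}. Let $E_m$ be the words of Lemma \ref{rank}, with $K$ large. By Propositions \ref{linear}(1) and \ref{glue}, the maps $u_{E_m}$ and the functions $\Phi_{E_m}$ are all defined on one ball.

By Lemma \ref{period}, the quadratic term of $\Phi_{E_m}$ at $0$, evaluated on $\kappa$, is $\pm\pi iN_m$. So the $\Q$-span of the functions $\Phi_{E_m}$ is infinite-dimensional. This span is countable. If $t$ avoids the zero sets of all its non-zero elements, then the numbers $\Phi_{E_m}(t)$ also span an infinite-dimensional space. When $X_t$ is smooth, this remains true modulo the finite-dimensional space $\int_{H_3(X_t,\Q)}\Omega_t$. Finally, $\Phi_{E_m}(t)$ represents the image under \eqref{per} of an integral combination of rational curves.
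\end{proof}

The theorem has two limitations. First, it needs the position hypotheses ii) and iii). Condition ii) would always follow from the conjecture that distinct rational curves on a very general quintic are disjoint, but we do not know this for contracted curves of arbitrary degree. Second, it is local: $t$ is small, and all our curves lie in a small neighborhood of $Z$. We do not prove that the compact curves are dense in $X_t$ in the classical topology.

\section{An example}

Johnsen and Kleiman \cite{JK} proved the following facts about a general quintic $X$. Every smooth rational curve of degree at most $9$ has normal bundle $\cO(-1)^{\oplus2}$. The singular irreducible rational curves of degree at most $9$ are exactly the six-nodal plane quintics found by Vainsencher. There is no connected, reduced and reducible curve of degree at most $9$ with rational components. So any set of distinct rational curves of degree at most $4$ can be taken for $C_1,\dots,C_r$, and any six-nodal plane section then satisfies i) and ii).

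To check iii), suppose that $C_1$ and $C_2$ are lines. Write $\C^5=\hat P\oplus\hat C_1$, where a hat denotes the affine cone. Then $\hat C_2$ is the graph of a non-zero linear map $R:\hat C_1\to\hat P$. The planes near $P$ are the graphs of linear maps $T:\hat P\to\hat C_1$, and up to a constant factor
\[
\Ch_2/\Ch_1=\det(1-TR).
\]
The differential at $T=0$ is $T\mapsto-\operatorname{tr}(TR)$, which is non-zero.

Since a line generates $H_2(X,\mathbb Z)$, the smooth fibers $X_t$ are diffeomorphic to the connected sum of $r+101$ copies of $S^3\times S^3$ \cite{F2}. Thus Theorem \ref{main} gives:

\begin{corollary}
On a general quintic threefold, contract $r$ rational curves of degree at most $4$, at least two of which are lines. A general small smoothing is a complex structure on the connected sum of $r+101$ copies of $S^3\times S^3$ which contains infinitely many infinitesimally rigid rational curves. If the quintic and the smoothing are very general, its rational curves, though all homologous to zero, generate a group of infinite rank modulo analytic equivalence.
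\end{corollary}

\end{document}
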